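\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\{0,1\}}
\newcommand{\AM}{\mathcal{AM}}
\newcommand{\MA}{\mathcal{MA}}
\newcommand{\cP}{\mathcal P}
\newcommand{\tP}{\widetilde{\mathcal P}}

\begin{document}
\title{Arthur-Merlin Streaming via Isolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the canonical $\AM$
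  streaming theorem of Gur and Raz. The theorem concerns problems that
  are sums, over an alphabet of size $n$, of a function of $k$
  clauses. It provides an algorithm with space $\tilde O(sk)$ and a
  proof of size $\tilde O(wk)$ whenever $s\cdot w\ge n$. Our algorithm
  is one sum-check over one prime field. It uses no error correcting
  codes, no extension fields and no Chinese remaindering.

  With a second sum-check, the common random string can be removed. In
  particular, we obtain an $\MA$ streaming algorithm for
  \emph{Distinct Elements} that matches the lower bound of Gur and Raz
  up to polylogarithmic factors.
\end{abstract}

\section{Introduction}
A streaming algorithm reads a sequence $\sigma=(a_1,\ldots,a_m)$ of
symbols from $[n]$ once, from left to right, and tries to compute a
function of $\sigma$ in little space. For exact computation this is
often impossible. A basic example is the \emph{Distinct Elements}
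problem of counting the different symbols in $\sigma$, which requires
$\Omega(n)$ bits of space \cite{AMS99}.

Much less space suffices if the algorithm is given a proof to check.
Gur and Raz \cite{GR13} showed this for a whole class of problems,
including \emph{Distinct Elements}, by means of one canonical
algorithm. In this work we give a simpler proof of their theorem, with
a simpler algorithm.

\subsection{Arthur-Merlin Probabilistic Proof Systems}
In an $\MA$ streaming algorithm, an all-powerful but untrusted prover
(Merlin) sends one message to a space-bounded verifier (Arthur). Arthur
reads the message and the input as streams, and tosses coins that
Merlin cannot see. In an $\AM$ streaming algorithm the two also share a
random string, on which the message may depend. In both cases, the
question is how the length of the message trades off against Arthur's
space.

\subsection{Our Results}
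Let $\chi(j)\in\B^m$ mark the positions at which the symbol $j$ occurs
in $\sigma$. The problems considered in \cite{GR13} are those that are
equal to, or approximated by, a sum
\begin{align*}
  \sum_{j=1}^n \psi\big(C_1(\chi(j)),\ldots,C_k(\chi(j))\big),
\end{align*}
where $C_1,\ldots,C_k$ are clauses and $\psi$ is a polynomially bounded
integer-valued function. Writing $\tilde O$ to suppress polylogarithmic
factors, our contributions are:
\begin{enumerate}
\item A new proof of the main theorem of \cite{GR13}: for all
  $s\cdot w\ge n$, each such problem has an $\AM$ streaming algorithm
  with space $\tilde O(sk)$, a proof of size $\tilde O(wk)$, and
  polylogarithmic randomness (Theorem~\ref{thm:main}). The proof is
  contained in Section~\ref{sec:am}.
\item As a by-product, an $\MA$ streaming algorithm with the same
  parameters (Theorem~\ref{thm:ma}). For \emph{Distinct Elements}, this
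  attains the $\MA$ lower bound of \cite{GR13} up to polylogarithmic
  factors (Corollary~\ref{cor:de}).
\end{enumerate}

\subsection{Techniques}
Sums of low degree polynomials can be verified by a sum-check, so the
task is to replace each clause by a low degree polynomial. Gur and Raz
use the polynomials of Razborov and Smolensky \cite{Raz87,Smo87}, with
an error correcting code to save randomness. Over $\F_q$ these have
degree proportional to $q$, and most of the work in \cite{GR13} comes
from this fact. The prime $q$ has to be small. A small field has too few
interpolation points, so it has to be extended. The sum is then learned
only modulo $q$, so the construction is repeated for many primes, and
the answers are combined by the Chinese Remainder Theorem.

Our observation is that all of this can be avoided by using a
polynomial that is correct over the integers. Pick a few random subsets
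of the literals of a clause, and let $\Lambda_l$ count the true literals
in the $l$'th subset. If the clause is false, then every $\Lambda_l$ is
$0$. If it is true, then with high probability some $\Lambda_l$ is
exactly $1$. In both cases the clause equals
\begin{align}
  \label{eq:idea}
  1-\prod_{l}(1-\Lambda_l).
\end{align}
The degree does not depend on any modulus, so one large prime suffices.
Each $\Lambda_l$ is affine, so Arthur can update it as the stream goes
by.

To obtain an $\MA$ algorithm, we let Merlin choose the subsets and prove
that he chose them well. This is possible because the failures of
\eqref{eq:idea} are themselves detected by a non-negative polynomial of
low degree.

\subsection{Related Work}
Neither of our two ingredients is new. The polynomial \eqref{eq:idea} is
due to Beigel, Reingold and Spielman \cite{BRS91} and to Tarui
\cite{Tar93} (see \cite{BHMS18} for a recent account), and it rests on
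the isolation argument of Valiant and Vazirani \cite{VV86}. The
one-message sum-check goes back to Lund et al.\ \cite{LFKN92}, Aaronson
and Wigderson \cite{AW09} and, for streams, Chakrabarti et al.\
\cite{CCMT14}. We prove both ingredients in full. The plan of running a
sum-check on a randomized polynomial for the clauses is that of
\cite{GR13}. Our contribution is the change of polynomial and what
follows from it.

The closest later work that we know of is by Klauck and Prakash
\cite{KP14}, who adapt the argument of \cite{GR13} to a many-round
protocol for \emph{Distinct Elements}. They keep the codes, the small
primes, the extension fields and the Chinese remaindering.

Without common randomness, the best bound that we know of for
\emph{Distinct Elements} is $O(n^{2/3}\log n)$ on both space and proof
size, for $m=O(n)$ \cite{CCMT14,Gho20}. Those algorithms, unlike ours,
handle general frequency-based functions, and \cite{Gho20} allows
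deletions. The idea of letting the prover choose a hash function and
then certify it appears in Chakrabarti et al.\ \cite{CCGT14}. Braverman
\cite{Bra10} used the fact that the failures of \eqref{eq:idea} are easy
to recognize, in his case by a small circuit.

\section{Preliminaries}
\subsection{Streaming Complexity}
A \emph{data stream problem} $\cP$ assigns a real number $\cP(\sigma)$
to each stream $\sigma\in[n]^m$. The \emph{element indicator} of a
symbol $j$ is the vector $\chi(j)\in\B^m$ whose $i$'th coordinate is $1$
exactly when $a_i=j$. A \emph{clause} over $z_1,\ldots,z_m$ is a
disjunction of $m$ literals, each of which is a variable, a negated
variable, $0$ or $1$. Writing $\neg z_i$ as $1-z_i$, we regard every
literal as an affine function of $z$.

As in \cite{GR13}, the verifier knows $m$ and $n$. An object is
\emph{known to the verifier} if he can read its description without
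paying for its storage.

\subsection{Streaming Algorithms with Probabilistic Proof Systems}
We use the models of \cite{GR13}. In both of them the verifier has
private coins, makes one pass over the input and one pass over the
proof, and returns a number or the rejection symbol $\bot$.

\begin{definition}
  A verifier that uses $S$ bits of space is an
  $\MA_{\epsilon,\delta}(S,W)$ streaming algorithm for $\cP$ if every
  stream $\sigma$ has a non-empty set $\mathcal W_\sigma$ of proofs of
  length at most $W$ such that:
  \begin{enumerate}
  \item \textbf{Completeness}: given a proof in $\mathcal W_\sigma$,
    the verifier returns a number within $\epsilon|\cP(\sigma)|$ of
    $\cP(\sigma)$ with probability greater than $1-\delta$.
  \item \textbf{Soundness}: given any other proof, he returns $\bot$
    with probability greater than $1-\delta$.
  \end{enumerate}
\end{definition}

\begin{definition}
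  In an $\AM_{\epsilon,\delta}(S,W)$ streaming algorithm, the verifier
  also has access to a common random string $r$. For every $\sigma$,
  with probability at least $1-\delta/2$ over $r$, there must be a set
  $\mathcal W_\sigma(r)$ as above, with $\delta/2$ in place of $\delta$.
  The \emph{randomness complexity} is $|r|$ plus the number of private
  coins.
\end{definition}

\section{The Canonical AM Streaming Algorithm}
\label{sec:am}

\begin{theorem}[{\cite[Theorem 4.1]{GR13}}]
  \label{thm:main}
  Let $0\le\epsilon<1/2$ and let $\cP$ be a data stream problem.
  Suppose that for all $m,n$ there are $k=k(m,n)$ clauses
  $C_1,\ldots,C_k$ over $m$ variables and a function $\psi:\B^k\to\Z$,
  all known to the verifier, such that $\psi<B$ for some
  $B\le\poly(m,n)$, and such that for every $\sigma\in[n]^m$ the sum
  \begin{align*}
    \tP(\sigma)=\sum_{j=1}^n
    \psi\big(C_1(\chi(j)),\ldots,C_k(\chi(j))\big)
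  \end{align*}
  lies between $(1-\epsilon)\cP(\sigma)$ and $(1+\epsilon)\cP(\sigma)$,
  in this order. Then for all $0<\delta\le1$ and $s,w\in\N$ with
  $s\cdot w\ge n$, there is an explicit $\AM_{\epsilon,\delta}(S,W)$
  streaming algorithm for $\cP$ with
  \begin{align*}
    S=O\big(sk\cdot\polylog(m,n,\delta^{-1})\big),\qquad
    W=O\big(wk\cdot\polylog(m,n,\delta^{-1})\big),
  \end{align*}
  and randomness complexity $\polylog(m,n,\delta^{-1})$.
\end{theorem}

\noindent\textbf{Note:} The bound on $\psi$ serves to ensure that
$|\tP(\sigma)|\le nB$. This holds whenever $\cP$ is non-negative, which
the hypothesis forces if $\epsilon>0$. For an exact problem that takes
negative values, we read the bound as $|\psi|<B$. The proof in
\cite{GR13}, which recovers $\tP(\sigma)$ from a residue, needs such a
bound as well.

\begin{proof}
  We compute $\tP(\sigma)$ exactly. We may assume that $s,w\le n$. We
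  may also assume that $k\le m$, since otherwise Arthur can store the
  whole stream and needs no proof.

  The first step is to write $\tP(\sigma)$ as a sum of low degree
  polynomials. Say that a set $I$ \emph{isolates} a set $A$ if
  $|A\cap I|=1$.

  \begin{lemma}[after \cite{VV86}]
    \label{lem:isolate}
    Let $0<\eta<1$, $d=\lceil\log_2 m\rceil$ and
    $L=(d+1)\lceil6\ln(1/\eta)\rceil$. A random string $r$ of at most
    $L(d+1)^2$ bits explicitly defines sets
    $I_1,\ldots,I_L\subseteq[m]$ such that each fixed non-empty
    $A\subseteq[m]$ is isolated by some $I_l$ with probability at least
    $1-\eta$.
  \end{lemma}

  \begin{proof}
    Identify $[m]$ with a subset of $\F_2^d$. For each $u\in[d+1]$, draw
    $\lceil6\ln(1/\eta)\rceil$ independent sets of the form
    $I=\{i\in[m]:Hi=b\}$, where $H\in\F_2^{u\times d}$ and $b\in\F_2^u$
    are uniform. A given point lies in $I$ with probability $2^{-u}$,
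    and two distinct points both do with probability $2^{-2u}$.

    Given $A$, consider $u=\lceil\log_2|A|\rceil+1$, for which
    $\mu=|A|2^{-u}$ lies in $(1/4,1/2]$. Let $N=|A\cap I|$. The quantity
    $N(2-N)$ is $1$ if $N=1$ and is at most $0$ otherwise, so
    \begin{align*}
      \Pr[N=1]\ \ge\ \E[N]-\E[N(N-1)]\ \ge\ \mu-\mu^2\ >\ 1/6.
    \end{align*}
    Hence all the sets drawn for this $u$ fail with probability at most
    $(5/6)^{6\ln(1/\eta)}\le\eta$.
  \end{proof}

  Apply the lemma to the common random string, with
  $\eta=\delta/(2nk)$. Write $C_t=c_{t,1}\vee\cdots\vee c_{t,m}$, and let
  $A_{t,j}$ be the set of indices $i$ for which the literal $c_{t,i}$ is
  true at $\chi(j)$. Call $r$ \emph{good} if every non-empty $A_{t,j}$ is
  isolated by some $I_l$. By a union bound over the $nk$ pairs $(t,j)$,
  the string $r$ is good with probability at least $1-\delta/2$.

  Define the affine functions $\Lambda_{t,l}=\sum_{i\in I_l}c_{t,i}$, so
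  that $\Lambda_{t,l}(\chi(j))=|A_{t,j}\cap I_l|$. If $r$ is good, then
  for all $t$ and $j$,
  \begin{align}
    \label{eq:clause}
    C_t(\chi(j))=1-\prod_{l=1}^L\big(1-\Lambda_{t,l}(\chi(j))\big).
  \end{align}
  Indeed, if $A_{t,j}$ is empty then every factor is $1$, and otherwise
  some factor is $0$. Extend $\psi$ to the multilinear polynomial
  \begin{align*}
    \tilde\psi(Y_1,\ldots,Y_k)=\sum_{b\in\B^k}\psi(b)
    \prod_{t:\,b_t=1}Y_t\prod_{t:\,b_t=0}(1-Y_t),
  \end{align*}
  and let $G(Z)$ be obtained from it by substituting
  $Y_t=1-\prod_l(1-Z_{t,l})$. Then $G$ has $kL$ variables and degree at
  most $kL$. With $\Lambda=(\Lambda_{t,l})_{t,l}$, equation
  \eqref{eq:clause} shows that for good $r$ we have, over the integers,
  \begin{align}
    \label{eq:sum}
    \tP(\sigma)=\sum_{j=1}^n G\big(\Lambda(\chi(j))\big).
  \end{align}

  The second step is to verify a sum of this form.

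  \begin{lemma}[after \cite{AW09,CCMT14}]
    \label{lem:sumcheck}
    Let $\Lambda:\Z^m\to\Z^K$ be an affine map, let $G$ be an integer
    polynomial in $K$ variables of degree at most $D$, and let
    $\Sigma=\sum_{j=1}^nG(\Lambda(\chi(j)))$. Let $D,M\ge1$ and
    $\lambda=\lceil\log_2(2M+2Dw/\delta)\rceil$. There is a verifier,
    and for each stream a designated proof of $O(Dw\lambda)$ bits, such
    that:
    \begin{enumerate}
    \item Given the designated proof, the verifier always returns
      $\Sigma$, provided that $|\Sigma|\le M$.
    \item Given any other proof, he returns $\bot$ with probability
      greater than $1-\delta/2$.
    \end{enumerate}
    He tosses $\lambda$ coins and uses $O(sK\lambda+\log m)$ bits of
    space, besides the space for evaluating $\Lambda$ and $G$ modulo a
    prime of $\lambda+1$ bits.
  \end{lemma}

  \begin{proof}
    We work modulo the least prime $p>2^\lambda$. It is below
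    $2^{\lambda+1}$ by Bertrand's postulate, and trial division finds it
    in space $O(\lambda)$. Pad the alphabet with $sw-n$ unused symbols,
    identify it with $[w]\times[s]$, and write $a_i=(x_i,y_i)$. For
    $x\in[w]$ let
    \begin{align*}
      Q_x(X)=\prod_{x'\in[w]\setminus\{x\}}\frac{X-x'}{x-x'},
    \end{align*}
    which is $1$ at $x$ and $0$ on the rest of $[w]$. With $e_i$ the
    $i$'th unit vector, define
    \begin{align*}
      v_y(X)=\Lambda(0)+\sum_{i:\,y_i=y}Q_{x_i}(X)
      \big(\Lambda(e_i)-\Lambda(0)\big),\qquad
      \omega(X)=\sum_{y\in[s]}G\big(v_y(X)\big).
    \end{align*}
    At $X=x\in[w]$, only the terms with $a_i=(x,y)$ survive in $v_y$.
    Since $\Lambda$ is affine, this gives $v_y(x)=\Lambda(\chi(x,y))$.
    The unused symbols have $\chi=0$, and therefore
    \begin{align}
      \label{eq:total}
      \Sigma\equiv\sum_{x\in[w]}\omega(x)-(sw-n)\,G(\Lambda(0))\pmod p.
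    \end{align}
    The degree of $\omega$ is less than $Dw$. The designated proof is
    its list of $Dw$ coefficients, and the verifier is given in
    Figure~\ref{fig:alg}.

    \begin{figure}[ht]
      \centering
      \fbox{\begin{minipage}{0.93\textwidth}
          \small
          \textbf{The prover (Merlin):} Send the $Dw$ coefficients of
          $\omega$.

          \medskip
          \textbf{The verifier (Arthur):}
          \begin{enumerate}
          \item Privately choose a uniform $\xi\in[2^\lambda]$. Set
            $V_y=\Lambda(0)$ for every $y\in[s]$.
          \item When $a_i=(x_i,y_i)$ arrives, add
            $Q_{x_i}(\xi)\big(\Lambda(e_i)-\Lambda(0)\big)$ to
            $V_{y_i}$.
          \item Read the proof as the $Dw$ coefficients of a polynomial
            $\hat\omega$, returning $\bot$ if it is malformed.
            Accumulate $\hat\omega(\xi)$ and
            $\sum_{x\in[w]}\hat\omega(x)$, one monomial at a time.
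          \item If $\hat\omega(\xi)\ne\sum_{y}G(V_y)$, return $\bot$.
            Otherwise, return the integer of least absolute value
            congruent to
            $\sum_{x\in[w]}\hat\omega(x)-(sw-n)\,G(\Lambda(0))$.
          \end{enumerate}
        \end{minipage}}
      \caption{The streaming algorithm. All arithmetic is modulo $p$.}
      \label{fig:alg}
    \end{figure}

    Arthur stores $O(sK)$ residues and the position $i$. At the end of
    the stream $V_y=v_y(\xi)$, so step 4 compares $\hat\omega(\xi)$ with
    $\omega(\xi)$. If $\hat\omega=\omega$, the test passes, and the
    output is $\Sigma$ by \eqref{eq:total} and $p>2M$. If
    $\hat\omega\ne\omega$, the two agree on fewer than $Dw$ points, so
    the test passes with probability less than
    $Dw/2^\lambda\le\delta/2$.
  \end{proof}

  The $\AM$ algorithm is Lemma~\ref{lem:sumcheck} applied to
  \eqref{eq:sum}, with $K=D=kL$ and $M=nB$. For good $r$, let
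  $\mathcal W_\sigma(r)$ consist of the designated proof. The two items
  of the lemma are then exactly completeness and soundness.

  Since $k\le m$ and $w\le n$, each of $L$, $|r|$ and $\lambda$ is
  $\polylog(m,n,\delta^{-1})$. Arthur evaluates $\Lambda$ by scanning
  the clauses and testing membership in the sets $I_l$. He evaluates $G$
  from the formula for $\tilde\psi$, using $O(k)$ residues and a $k$-bit
  counter. Thus the space is $O(skL\lambda)$ plus a polylogarithmic
  term, the proof has $O(wkL\lambda)$ bits, and the randomness
  complexity is $|r|+\lambda$.
\end{proof}

\section{The Canonical MA Streaming Algorithm}
\label{sec:ma}
The common random string was used only to obtain a good $r$. In this
section we show that Arthur can check whether $r$ is good, so that
Merlin may supply it.

\begin{theorem}
  \label{thm:ma}
  Under the hypotheses of Theorem~\ref{thm:main}, $\cP$ has an explicit
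  $\MA_{\epsilon,\delta}(S,W)$ streaming algorithm, with the same bounds
  on $S$, $W$ and the number of coins.
\end{theorem}

\begin{proof}
  Keep the assumptions and notation of the previous proof. Let
  $\Lambda_{t,0}=\sum_{i\in[m]}c_{t,i}$, and consider
  \begin{align*}
    \Delta(r)=\sum_{j=1}^n\sum_{t=1}^k\Lambda_{t,0}(\chi(j))
    \prod_{l=1}^L\big(1-\Lambda_{t,l}(\chi(j))\big)^2.
  \end{align*}
  The term $(t,j)$ is an integer between $0$ and $m^{2L+1}$. It is zero
  exactly when $A_{t,j}$ is empty or is isolated by some $I_l$. Hence
  $\Delta(r)=0$ if and only if $r$ is good. Lemma~\ref{lem:sumcheck}
  applies to $\Delta(r)$ with $K=k(L+1)$, $D=2L+1$ and $M=nk\,m^{2L+1}$.
  The resulting $\lambda$ is still polylogarithmic, so the costs are
  within the stated bounds.

  Merlin sends $r$, followed by proofs for the two sums \eqref{eq:sum}
  and $\Delta(r)$. Arthur reads and stores $r$ before he starts on the
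  input, and then runs both verifiers. He returns $\bot$ if either of
  them rejects or if the second returns a non-zero value. Otherwise he
  returns the output of the first. Let $\mathcal W_\sigma$ consist of
  the good strings $r$, each followed by its two designated proofs. This
  set is non-empty because a random $r$ is good with positive
  probability.
  \begin{enumerate}
  \item \textbf{Completeness}: given a proof in $\mathcal W_\sigma$,
    Arthur always returns $\tP(\sigma)$.
  \item \textbf{Soundness}: if either of the two proofs is not the
    designated one for $r$, Arthur rejects with probability greater than
    $1-\delta/2$. If both are designated but $r$ is not good, the second
    verifier returns $\Delta(r)\ne0$, and Arthur always rejects.
    \qedhere
  \end{enumerate}
\end{proof}

Note that Merlin does not have to see the stream in advance. He can draw
$r$ at random, send it before the stream, and send the rest afterwards.
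An honest Merlin then fails with probability at most $\delta/2$. The
algorithm is therefore also an online scheme in the sense of
\cite{CCGT14}, where the prover may toss coins.

\section{The MA Streaming Complexity of \emph{Distinct Elements}}

\begin{corollary}
  \label{cor:de}
  For every constant $\delta>0$ and all $s,w\in\N$ with $s\cdot w\ge n$,
  the \emph{Distinct Elements} problem has an explicit
  $\MA_{0,\delta}\big(s\cdot\polylog(m,n),\,w\cdot\polylog(m,n)\big)$
  streaming algorithm.
\end{corollary}

\begin{proof}
  The symbol $j$ occurs in $\sigma$ exactly when $\chi(j)$ satisfies
  $z_1\vee\cdots\vee z_m$. Apply Theorem~\ref{thm:ma} to this single
  clause, with $\psi(b)=b$ and $\epsilon=0$.
\end{proof}

Gur and Raz \cite[Theorem 6.2]{GR13} prove that every
$\MA_{0,\delta}(S,W)$ streaming algorithm for this problem with constant
$\delta<1/4$ has $S\cdot W=\Omega(n)$, already on streams of length
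$\Theta(n)$. Corollary~\ref{cor:de} shows that their bound is tight up
to polylogarithmic factors along the whole tradeoff.

\end{document}
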